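\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\O}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mean field equations with several negative sources]{Uniqueness and non-degeneracy for mean field equations with several negative singular sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci, Jevnikar and Lin proved uniqueness and non-degeneracy for the singular mean field equation when $\rho\le 8\pi(1-\alpha)$, where $\alpha$ is the total strength of the negative sources. They asked whether uniqueness extends to the whole coercive range. We show that $\alpha$, which is the trace of a Gram matrix of Szeg\H{o} kernels, can be replaced by the largest eigenvalue of that matrix. This holds for general measure data on any bounded simply-connected domain. We then answer their question. The answer is negative on every domain for suitably clustered sources. It is positive for two negative sources at hyperbolic distance at least $6$, and for any number of them under an explicit separation condition whose logarithmic order is optimal.
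\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^2$ be a bounded simply-connected domain with Green function $G_x(y)=G_\O(x,y)$, and let $\rho>0$. We study the mean field equation
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\D u+\rho\dfrac{he^u}{\int_\O he^u\,dx}=0 & \mbox{in }\O,\vspace{0.2cm}\\
u=0 & \mbox{on }\p\O.
\end{array}\right.
\end{equation}
The model weight is
\begin{equation}\label{model}
h=\exp\Big(-4\pi\sum_{j=1}^N\alpha_jG_{p_j}\Big),\qquad \alpha_j>-1,
\end{equation}
where the distinct points $p_j\in\O$ represent fixed vortices in a turbulent Euler flow, or conical points of a surface. We list the negative sources first and write
$$
\alpha_j=-\beta_j\ \ (1\le j\le n),\qquad 1>\beta_1\ge\dots\ge\beta_n>0,\qquad \alpha=\beta_1+\dots+\beta_n .
$$
The functional associated with \eqref{eq}-\eqref{model} is coercive for $\rho<8\pi(1-\beta_1)$, see \cite{Troy,AS}.

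\medskip

Without sources, uniqueness and non-degeneracy are due to Suzuki \cite{suz} for $\rho<8\pi$ and to Chang, Chen and Lin \cite{CCL} for $\rho=8\pi$; see \cite{BL2} for multiply-connected domains. Positive sources were treated in \cite{BL1}, and one negative source together with positive ones in \cite{WZ}. For several negative sources, Bartolucci, Jevnikar and Lin \cite{BJL} proved both properties for
\begin{equation}\label{old}
\rho\le 8\pi(1-\alpha).
\end{equation}
Their theorem covers piecewise $C^2$ domains without cusps and compactly supported measures in place of the Dirac masses. The singular Sphere Covering Inequality \cite{BGJM} gives uniqueness in the same range. Both papers leave open the following question.

\medskip

\textbf{Question} (\cite{BJL,BGJM})\textbf{.} If $n\ge2$, is the solution of \eqref{eq}-\eqref{model} unique for $8\pi(1-\alpha)<\rho<8\pi(1-\beta_1)$?

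\medskip

Later work has established local uniqueness and non-degeneracy of bubbling solutions \cite{BYZ1,BYZ2}. For positive sources on flat tori, Chen and Zhang \cite{CZ} recently obtained uniqueness criteria and counterexamples, using an Alexandrov-Bol inequality on cylinders and capacity estimates. For general solutions of \eqref{eq}-\eqref{model} we know of no published improvement of \eqref{old}. Here we enlarge this range for every configuration with $n\ge2$, and we answer the Question. No regularity of $\p\O$ is assumed.

\begin{definition}
Let $\nu\ge0$ be a Radon measure on $\O$, possibly of infinite mass. A weight $h$ is \emph{$\nu$-admissible} if $h\in L^1(\O)$, $\log h\in L^1_{\rm loc}(\O)$ and $-\D\log h\le4\pi\nu$ in the sense of distributions.
\end{definition}

The weight \eqref{model} is admissible for $\nu=\sum_{j\le n}\beta_j\delta_{p_j}$. The weights of \cite{BJL} are admissible for a measure of total mass $\alpha$, namely $\nu=\mu_+/4\pi$ in the notation used there.

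A solution of \eqref{eq} is a function $u\in H^1_0(\O)$ with $he^u\in L^1(\O)$ which satisfies the equation in the sense of distributions. We set
$$
W=\rho\frac{he^u}{\int_\O he^u\,dx},\qquad \langle\psi\rangle=\frac1\rho\int_\O W\psi\,dx .
$$
The first eigenvalue of the linearized problem is
\begin{equation}\label{sigma}
\sigma_1(u)=\inf_{0\ne\psi\in C_c^\infty(\O)}\frac{\int_\O|\n\psi|^2\,dx}{\int_\O W(\psi-\langle\psi\rangle)^2\,dx}-1 .
\end{equation}

\begin{definition}
Let $\omega\subseteq\O$ be a simply-connected domain and let $f$ map it conformally onto the unit disk $\DD$. We denote by $\gamma(\omega)=\gamma(\omega,\nu)\in[0,\infty]$ the norm, on $L^2(\omega,\nu)$, of the integral operator with the positive semidefinite kernel
$$
K_\omega(x,y)=\frac{\sqrt{(1-|f(x)|^2)(1-|f(y)|^2)}}{1-f(x)\ov{f(y)}} .
$$
\end{definition}

Another choice of $f$ gives a unitarily equivalent operator. If $d_\omega$ is the hyperbolic distance of curvature $-1$, then $|K_\omega|^2=\sech^2(d_\omega/2)=1-e^{-4\pi G_\omega}$. Our first result is the following.

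\begin{thm}\label{thm1}
Let $\O$ be a bounded simply-connected domain, let $h$ be $\nu$-admissible and assume $\gamma=\gamma(\O,\nu)<1$. For $\rho<8\pi(1-\gamma)$ problem \eqref{eq} has exactly one solution. If $\gamma>0$, it has at most one solution for $\rho=8\pi(1-\gamma)$. All these solutions satisfy $\sigma_1(u)>0$.
\end{thm}

When $\alpha=\nu(\O)$ is finite we have $\gamma\le\alpha$, and \emph{the inequality is strict unless $\nu$ is concentrated at one point}; see Lemma \ref{lem-gamma}. Also, $\gamma<1$ is compatible with $\alpha\ge1$, and even with $\alpha=\infty$. Thus Theorem \ref{thm1} contains the theorem of \cite{BJL} except in the case $\nu=0$, $\rho=8\pi$. In that case the statement is false in our generality, see Remark \ref{rem-end}.

For the weight \eqref{model}, $\gamma$ is the largest eigenvalue of the matrix $\big(\sqrt{\beta_i\beta_j}\,K_\O(p_i,p_j)\big)_{i,j\le n}$, whose trace is $\alpha$. If $n=2$ and $d=d_\O(p_1,p_2)$, then
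\begin{equation}\label{two}
\gamma=\frac{\beta_1+\beta_2}{2}+\sqrt{\Big(\frac{\beta_1-\beta_2}2\Big)^2+\beta_1\beta_2\sech^2\frac d2}\,.
\end{equation}
As $d$ goes from $0$ to $\infty$, the threshold $8\pi(1-\gamma)$ sweeps out exactly the interval in the Question, but it never reaches the right end point. Our second result closes this gap for separated sources. Let
$$
\Theta(d)=16\,(d+3)^3d^{-4}e^{-d}.
$$

\begin{thm}\label{thm2}
Let $\O$ be a bounded simply-connected domain, let $h$ be $\nu$-admissible and let $\beta\in(0,1)$. Assume one of the following:
\begin{itemize}
\item[$(i)$] $\nu=\beta\delta_{p_1}+\beta_2\delta_{p_2}$ with $0<\beta_2\le\beta$ and $d_\O(p_1,p_2)\ge6$;
\item[$(ii)$] $\nu=\beta\delta_p+\nu'$ with $\nu'\ge0$, $\gamma'=\gamma(\O,\nu')<\beta$ and
\begin{equation}\label{sep}
\beta\int_\O\Theta\big(d_\O(p,y)\big)\,d\nu'(y)<(\beta-\gamma')^2 .
\end{equation}
\end{itemize}
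Then \eqref{eq} has exactly one solution for every $\rho<8\pi(1-\beta)$. In case $(ii)$ it has at most one solution for $\rho=8\pi(1-\beta)$. All these solutions satisfy $\sigma_1(u)>0$.
\end{thm}

\begin{cor}\label{cor}
Let $h$ be given by \eqref{model} with $n\ge2$, and let $d=\min_{i<j\le n}d_\O(p_i,p_j)$. Suppose that either $n=2$ and $d\ge6$, or
\begin{equation}\label{logsep}
\beta_1>\beta_2\quad\mbox{and}\quad d\ge4+2\log\frac{\alpha}{\beta_1-\beta_2}.
\end{equation}
Then in the whole coercive range $\rho<8\pi(1-\beta_1)$ problem \eqref{eq} has exactly one solution, and $\sigma_1(u)>0$.
\end{cor}

Here the positive sources are arbitrary, and $\alpha<1$ is not required. Conditions of this kind cannot be avoided.

\begin{thm}\label{thm3}
$(i)$ Fix any bounded simply-connected domain $\O$, any $\alpha_1,\dots,\alpha_N$ with $n\ge2$ and $\alpha<1$, and any $\rho\in\big(8\pi(1-\alpha),8\pi(1-\beta_1)\big)$. Then there are distinct points $p_1,\dots,p_N\in\O$ for which \eqref{eq}-\eqref{model} has at least two solutions.

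\smallskip

$(ii)$ For each $\beta_1\in(0,1)$ there is $C>0$ with the following property. Let $\e>0$ be small, $\beta_2\in[\beta_1-\e^2,\beta_1]$, $\beta_3=\e$ and $N=n=3$. Then there are a smooth bounded simply-connected domain and points $p_1,p_2,p_3$, at mutual hyperbolic distances at least $\frac12\log\frac1\e-C$, for which \eqref{eq}-\eqref{model} has at least two solutions at $\rho=8\pi(1-\beta_1)-\e^2$.
\end{thm}

By part $(i)$ the answer to the Question is negative in general. Moreover \eqref{old} is the best range which ignores the positions of the sources, and $8\pi(1-\gamma)$ is the best threshold in terms of an upper bound for $\gamma$.

Part $(ii)$ with $\beta_2=\beta_1$ shows that no absolute separation constant exists for three sources. With $\beta_2=\beta_1-\e^2$ it shows that $d\ge\frac14\log\frac1{\beta_1-\beta_2}-C$ is not enough, so that \eqref{logsep} has the correct order as $\beta_1-\beta_2\to0$. We do not claim that the numerical constants are optimal, and we do not determine the exact threshold of each individual configuration.

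\medskip

As in \cite{suz,CCL,BJL}, we pass from an isoperimetric inequality to non-degeneracy, and then to uniqueness by continuation. There are two new ingredients. The first is a refinement of Huber's inequality \cite{hu}, in which the total positive curvature is replaced by $\gamma$. The second is a substitute for symmetrization, namely a Schur test on the set of all level curves of an eigenfunction. It allows us to pay for the isoperimetric loss on curves which enclose several sources with the gain on curves which miss the strongest one.

\medskip

Section \ref{sec-iso} contains the isoperimetric inequalities and section \ref{sec-eig} the eigenvalue estimate. The uniqueness results are proved in section \ref{sec-proof}, and the counterexamples are constructed in section \ref{sec-ex}.

\section{Isoperimetric inequalities for Liouville-type problems}\label{sec-iso}

Throughout sections \ref{sec-iso}--\ref{sec-proof}, $h$ is $\nu$-admissible and all atoms of $\nu$ have mass less than $1$. By Lemma \ref{lem-gamma} below this holds in Theorems \ref{thm1} and \ref{thm2}.

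A \emph{Jordan domain} will mean a domain $D\Subset\O$ bounded by a $C^1$ Jordan curve. Locally $\log h$ is a difference of subharmonic functions, so $h$ is defined off a polar set, and hence a.e. on $\p D$. We write $G_\omega\mu$ for the Green potential of $\mu$ in $\omega$. Let $\omega\subset\omega'$ be simply-connected, let $\varpi_x$ be the harmonic measure of $\omega$ at $x$, and extend $G_\omega$ by zero. We shall use the standard identity
\begin{equation}\label{bal}
G_{\omega'}(x,y)=G_\omega(x,y)+\int_{\p\omega\cap\omega'}G_{\omega'}(z,y)\,d\varpi_x(z),\qquad x\in\omega,\ y\in\omega'.
\end{equation}

\begin{rem}\label{rem-reg}
If $x\in\omega\Subset\O$ and $q\,\nu(\{x\})<1$, then $\exp(4\pi qG_\omega\nu)$ is integrable near $x$, by Jensen's inequality (compare \cite{BC}). So $h\in L^q$ near each point for some $q>1$, and one can take $q>2$ away from the locally finite set $Z=\{x:\nu(\{x\})\ge\frac12\}$. Since $e^u\in L^r(\O)$ for all finite $r$, every solution of \eqref{eq} is continuous in $\O$.

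Now let $\psi\in C(\ov\omega)$ vanish on $\p\omega$ and satisfy $|\D\psi|\le Ch$ in $\omega$. Away from $Z$, $\psi$ is locally of class $W^{2,q}\subset C^1$ with $q>2$. The critical values of such a function form a null set \cite{DP,Fi}. We call $t\ne0$ \emph{regular} if $t\notin\psi(Z\cap\omega)$ and $\n\psi\neq0$ on $\{\psi=t\}$. The regular values form an open set of full measure, and each regular level set is a finite union of disjoint $C^1$ Jordan curves.
\end{rem}

Let $\mathcal H^q$ denote the Hardy spaces of $\DD$, with $\|\sum c_jz^j\|_{\mathcal H^2}^2=\sum|c_j|^2$. The reproducing kernel of $\mathcal H^2$ is $(1-z\ov w)^{-1}$. Hence, by duality, $\gamma(\omega)$ is the best constant in the Carleson embedding
\begin{equation}\label{carl}
\int_\omega|F\circ f|^2(1-|f|^2)\,d\nu\le\gamma(\omega)\|F\|_{\mathcal H^2}^2 .
\end{equation}

\begin{lem}\label{lem-gamma}
Let $\omega\subseteq\omega'\subseteq\O$ be simply-connected. Then $\gamma(\omega)\le\gamma(\omega')$ and
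\begin{equation}\label{HS}
\sup_{x\in\omega}\int_\omega|K_\omega(x,y)|^2\,d\nu(y)\le\gamma(\omega)\le\Big(\iint_{\omega\times\omega}|K_\omega|^2\,d\nu\,d\nu\Big)^{1/2}.
\end{equation}
In particular $\nu(\{x\})\le\gamma(\O)\le\nu(\O)$ for all $x$. If $\gamma(\O)$ is finite and $\nu$ is not concentrated at one point, both inequalities are strict.
\end{lem}

\begin{proof}
Let $f,\tilde f$ be Riemann maps of $\omega,\omega'$, and let $\varphi=\tilde f\circ f^{-1}:\DD\to\DD$. By Pick's theorem the kernel $(1-\varphi(z)\ov{\varphi(w)})/(1-z\ov w)$ is positive semidefinite. So $K_\omega/K_{\omega'}$ is positive semidefinite on $\omega$ and equals $1$ on the diagonal. Write it as $\sum_k\ov{c_k(x)}c_k(y)$, where $\sum_k|c_k|^2=1$. For bounded $\xi$ with compact support in $\omega$ we get, in $L^2(\nu)$,
$$
(K_\omega\xi,\xi)=\sum_k(K_{\omega'}c_k\xi,c_k\xi)\le\gamma(\omega')\sum_k\|c_k\xi\|^2=\gamma(\omega')\|\xi\|^2 .
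$$
The first inequality in \eqref{HS} is \eqref{carl} for a normalized reproducing kernel. The second is the Hilbert-Schmidt bound. The last assertions follow because $0<|K_\O|<1$ off the diagonal.
\end{proof}

The computation in the next lemma is in the spirit of the formulas for weighted Dirichlet integrals in \cite{RS,Al}.

\begin{lem}\label{lem-lin}
Let $\omega\subseteq\O$ be simply-connected and let $F\in L^2(\omega)$ be holomorphic. Then
$$
\int_\omega|F|^2\,4\pi G_\omega\nu\,dx\le\gamma(\omega)\int_\omega|F|^2\,dx .
$$
\end{lem}

\begin{proof}
By conformal invariance and Fatou's lemma we may assume that $\omega=\DD$ and that $F=\sum c_jz^j$ is a polynomial. For $k\ge0$ put $F_k=\sum_{j\ge k}\frac{c_j}{j+1}z^{j-k}$. Then $(zF_0)'=F$ and $zF_{k+1}=F_k-F_k(0)$. Therefore
$$
v:=(1-|z|^2)\sum_k|F_k|^2=-|zF_0|^2+\sum_k\big(|F_k|^2-|F_k-F_k(0)|^2\big).
$$
The last sum is harmonic, so $-\D v=4|F|^2$ in $\DD$, and $v=0$ on $\p\DD$. By Fubini's theorem and \eqref{carl},
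$$
\int_\DD|F|^2\,4\pi G_\DD\nu\,dx=\pi\int_\DD v\,d\nu\le\pi\gamma(\DD)\sum_k\|F_k\|_{\mathcal H^2}^2=\pi\gamma(\DD)\sum_j\frac{|c_j|^2}{j+1}.
$$
The right-hand side equals $\gamma(\DD)\int_\DD|F|^2\,dx$.
\end{proof}

We now apply this lemma on all superlevel sets of the potential. The outcome, with $\nu(D)$ in place of $\gamma(D)$, is Huber's inequality \cite{hu}.

\begin{pro}\label{huber}
Let $D$ be a Jordan domain with $\gamma(D)\le\gamma<1$. Suppose that $-\D\log k\le4\pi\nu+V$ in a neighborhood of $\ov D$, where $0\le V\in L^q$ for some $q>1$. Then
$$
\Big(\int_{\p D}\sqrt k\,d\sigma\Big)^2\ge4\pi(1-\gamma)\int_Dk\,e^{-G_DV}dx .
$$
The inequality is strict if $\gamma>0$ and all atoms of $\nu$ have mass less than $\gamma$.
\end{pro}

\begin{proof}
The right-hand side is finite by Remark \ref{rem-reg}, so we may assume that the left-hand side is finite too. Let $U=4\pi G_D\nu$ and let $\mathfrak h$ be the Poisson integral of $\log k|_{\p D}$. Write $e^{\mathfrak h}=|F|^2$ with $F$ holomorphic. The Poisson-Jensen formula gives
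\begin{equation}\label{PJ}
k\,e^{-G_DV}\le|F|^2e^U\quad\mbox{in }D.
\end{equation}
Let $\varphi:\DD\to D$ be conformal. Then $\varphi'\in\mathcal H^1$, and by Jensen's inequality the modulus of $\Psi=(F\circ\varphi)\varphi'$ is at most the Poisson integral of $\sqrt{k\circ\varphi}\,|\varphi'|$. Carleman's inequality \cite{Ca} states that $4\pi\int_\DD|\Psi|^2\le(\int_{\p\DD}|\Psi|)^2$ for $\Psi\in\mathcal H^1$. Thus
\begin{equation}\label{carleman}
4\pi a_0\le\Big(\int_{\p D}\sqrt k\,d\sigma\Big)^2,\qquad a_0:=\int_D|F|^2\,dx .
\end{equation}

Let $t>0$. Since $U$ is superharmonic, $\{U>t\}$ is open and each of its components $\omega$ is simply-connected. We have $U\le t$ on $\p\omega\cap D$, so \eqref{bal} gives $U-t\le4\pi G_\omega\nu$ in $\omega$. Lemmas \ref{lem-gamma} and \ref{lem-lin}, summed over the components, yield
$$
S(t):=\int_D|F|^2(U-t)_+\,dx\le\gamma\int_{\{U>t\}}|F|^2\,dx=-\gamma S'(t)\quad\mbox{for a.e. }t .
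$$
Lemma \ref{lem-lin} also gives $S(0)\le\gamma a_0$. Hence $S(t)\le\gamma a_0e^{-t/\gamma}$, with $S\equiv0$ if $\gamma=0$. Since $e^U=1+U+\int_0^\infty e^t(U-t)_+\,dt$, we obtain
$$
\int_D|F|^2e^U\,dx\le a_0\Big(1+\gamma+\frac{\gamma^2}{1-\gamma}\Big)=\frac{a_0}{1-\gamma}.
$$
Together with \eqref{PJ} and \eqref{carleman} this proves the inequality.

Suppose that equality holds and $\gamma>0$. Then \eqref{PJ} is an equality a.e., and $S(t)=\gamma a_0e^{-t/\gamma}$. The latter forces $\int_D|F|^2e^{U/\gamma}dx=\infty$. Let $\tilde U=4\pi G_{\tilde D}\nu$, where $D\Subset\tilde D\Subset\O$. In $D$ we have $k\le Ce^{\tilde U}$ and $U\le\tilde U$, so
$$
|F|^2e^{U/\gamma}\le k\,e^{(1/\gamma-1)U}\le Ce^{\tilde U/\gamma}.
$$
If all atoms have mass less than $\gamma$, the right-hand side is integrable on $D$ by Remark \ref{rem-reg}, a contradiction.
\end{proof}

Sources interact less in a subdomain which lies deep inside $\O$. We quantify this as follows.

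\begin{definition}
Let $\lambda_\omega$ be the density of the hyperbolic metric of a simply-connected domain $\omega$. The \emph{depth} of a Jordan domain $D\Subset\omega$ is
$$
\tau(D,\omega)=\frac1{2\pi}\inf_D\log\frac{\lambda_D}{\lambda_\omega}\ge0,\qquad\mbox{and we set }\ \tau(D)=\tau(D,\O).
$$
\end{definition}

Directly from the definition,
\begin{equation}\label{depth}
d_D\ge e^{2\pi\tau(D)}d_\O,\qquad \tau(D')\ge\tau(D)+\tau(D',D)\quad\mbox{if }D'\Subset D .
\end{equation}
The following is a form of Gr\"otzsch's classical lemma.

\begin{lem}\label{lem-depth}
If $\zeta\in H^1_0(\omega)\cap C(\omega)$ and $\zeta=1$ on $\p D$, then $\tau(D,\omega)\ge\|\n\zeta\|_2^{-2}$.
\end{lem}

\begin{proof}
Let $\varpi$ be the harmonic measure of $D$ at $x\in D$. By \eqref{bal}, $G_\omega\varpi=G_\omega(x,\cdot)-G_D(x,\cdot)$. So the energy of $\varpi$ satisfies
$$
\int G_\omega\varpi\,d\varpi=\int G_\omega(x,\cdot)\,d\varpi=G_\omega\varpi(x)=\frac1{2\pi}\log\frac{\lambda_D(x)}{\lambda_\omega(x)} .
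$$
Now use $1=(\int\zeta\,d\varpi)^2\le\|\n\zeta\|_2^2\int G_\omega\varpi\,d\varpi$.
\end{proof}

Let $\beta\in[0,1)$ and $B=8\pi(1-\beta)$. Let $b:[0,\infty)\to[0,\infty)$ be non-increasing, with
\begin{equation}\label{E}
\mathcal E(b):=8\pi\int_0^\infty b(\tau)\big(3e^{8\pi\tau}-2e^{4\pi\tau}\big)\,d\tau<\infty .
\end{equation}
We consider the condition
\begin{equation}\label{H}
\gamma(D)\le\beta+b(\tau(D)),
\end{equation}
and we set
$$
\theta(\tau)=\frac{b(\tau)}{1-\beta}+8\pi\int_0^\infty b(\tau+r)e^{Br/2}\,dr .
$$
The function $\theta$ is non-increasing and tends to $0$. By Fubini's theorem,
\begin{equation}\label{thetaE}
B\int_0^\infty\theta(\tau)e^{B\tau}d\tau=8\pi\int_0^\infty b(\tau)\big(3e^{B\tau}-2e^{B\tau/2}\big)d\tau\le\mathcal E(b).
\end{equation}

\begin{pro}\label{bol}
Let $u$ solve \eqref{eq} with $\rho\le B$. Let $D$ be a Jordan domain such that \eqref{H} holds for $D$ and for all Jordan domains compactly contained in it. Put $M=\int_DW\,dx$ and $L=\int_{\p D}\sqrt W\,d\sigma$. Then
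$$
2L^2\ge\big(1-\theta(\tau(D))\big)\,M(B-M).
$$
In particular $2L^2\ge M(B-M)$ whenever $\gamma(D)\le\beta$. This last inequality is strict if $\beta>0$ and all atoms of $\nu$ have mass less than $\beta$.
\end{pro}

\begin{proof}
We follow the classical derivation of the Alexandrov-Bol inequality \cite{band,suz,BC}, keeping track of the depth. Let $\tau_0=\tau(D)$ and $\epsilon(t)=b(\tau_0+t/B)/(1-\beta)$. We may assume $\theta(\tau_0)<1$, so that $\epsilon<1$. Let $\eta=G_DW$ and $k=We^{-\eta}$. Then $-\D\log k\le4\pi\nu$ in $D$. Set
$$
m(t)=\int_{\{\eta>t\}}W\,dx,\qquad a(t)=\int_{\{\eta>t\}}k\,dx .
$$
Since $\D\eta\neq0$ a.e., also $\n\eta\ne0$ a.e. By the co-area formula $m$ and $a$ are absolutely continuous, with $m'=e^ta'$. Moreover $\int_{\{\eta=t\}}|\n\eta|\,d\sigma=m(t)$ for a.e. $t>0$.

For regular $t>0$ the components $D'$ of $\{\eta>t\}$ are Jordan domains, by the minimum principle. The function $\min\{\eta,t\}/t$ has energy at most $M/t\le B/t$. So $\tau(D')\ge\tau_0+t/B$ by Lemma \ref{lem-depth} and \eqref{depth}. The Cauchy-Schwarz inequality and Proposition \ref{huber} now give
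\begin{equation}\label{ode}
-a'(t)\,m(t)\ge\Big(\int_{\{\eta=t\}}\sqrt k\,d\sigma\Big)^2\ge\frac B2(1-\epsilon(t))\,a(t)\quad\mbox{for a.e. }t>0 .
\end{equation}
Multiply by $e^t$ and integrate. Since $\int_0^\infty e^ta\,dt=M-a(0)$, we find
$$
M(B-M)\le B\Big(a(0)+\int_0^\infty\epsilon(t)e^ta(t)\,dt\Big).
$$
Let $X(t)=\int_0^t\epsilon(r)e^{r/2}dr$. From \eqref{ode} and $m\le B$ we get $a(t)\le a(0)e^{-t/2+X(t)}$. Hence $M(B-M)\le Ba(0)e^{X(\infty)}$.

Finally, Proposition \ref{huber} applied on $D$ to the weight $W$, with $V=W$, gives $2L^2\ge B(1-\epsilon(0))a(0)$. The result follows because
$$
(1-\epsilon(0))e^{-X(\infty)}\ge1-\epsilon(0)-X(\infty)=1-\theta(\tau_0).
$$
If $\gamma(D)\le\beta$, Lemma \ref{lem-gamma} allows us to take $b=0$. Strictness then comes from the last application of Proposition \ref{huber}.
\end{proof}

\section{Eigenvalue analysis for the linearized problem}\label{sec-eig}

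Let $u$ solve \eqref{eq}. For a Jordan domain $D$, with $L$ and $M$ as in Proposition \ref{bol}, we put
$$
Q(D)=\frac{2L^2}{M(\rho-M)} .
$$
We write $C_0(\ov\O)$ for the space of continuous functions on $\ov\O$ which vanish on $\p\O$.

\begin{pro}\label{pro-eig}
Assume one of the following.
\begin{itemize}
\item[$(a)$] $Q(D)>1$ for every Jordan domain $D$.
\item[$(b)$] There are a finite set $\emptyset\neq P\subset\O$, a number $g\in(0,1)$ and a non-increasing function $\theta\ge0$ with $\rho\int_0^\infty\theta(\tau)e^{\rho\tau}d\tau<g$, such that for every Jordan domain $D$,
$$
\begin{array}{ll}
Q(D)\ge1-\theta(\tau(D)) & \mbox{if }P\subset D,\\
Q(D)\ge(1-g)^{-1} & \mbox{if }P\cap D=\emptyset,\\
Q(D)>1 & \mbox{otherwise.}
\end{array}
$$
\end{itemize}
Then every $0\ne\psi\in H^1_0(\O)\cap C_0(\ov\O)$ with $|\D\psi|\le Ch$ satisfies
$$
\int_\O W(\psi-\langle\psi\rangle)^2\,dx<\int_\O|\n\psi|^2\,dx .
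$$
\end{pro}

\begin{proof}
\textbf{Step 1: reduction to a Schur test.}
Let $\mathcal R$ be the set of regular values of $\psi$, see Remark \ref{rem-reg}. In case $(b)$ we remove $\psi(P)$ from $\mathcal R$. Let $\mathcal C$ be the set of all components $\Gamma$ of the level sets $\{\psi=t\}$ with $t\in\mathcal R$. Over each interval of $\mathcal R$ the map $\psi$ is a proper submersion. So $\mathcal C$ is a countable disjoint union of open intervals, parametrized by $t$. Each $\Gamma$ bounds a Jordan domain $D_\Gamma$, and any two of these domains are nested or disjoint.

Let $\m$ be the probability measure $W\,dx/\rho$, and set
$$
s_\Gamma=\m(D_\Gamma),\qquad\Phi_\Gamma=\int_\Gamma|\n\psi|\,d\sigma .
$$
We also regard $\m$ as a measure on $\mathcal C$, giving to a family of curves the mass of its union. Thus $d\m=\rho^{-1}\big(\int_\Gamma W|\n\psi|^{-1}d\sigma\big)dt$. Define a second measure on $\mathcal C$ by
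$$
d\Lambda=\frac\rho2\,s_\Gamma(1-s_\Gamma)\frac{dt}{\Phi_\Gamma} .
$$
The Cauchy-Schwarz inequality on $\Gamma$ gives
\begin{equation}\label{CS}
Q(D_\Gamma)\,d\Lambda\le d\m .
\end{equation}
Let $\kappa(\Gamma,\Gamma')=|\m(D_\Gamma\cap D_{\Gamma'})-s_\Gamma s_{\Gamma'}|$, which is positive. We claim that
\begin{equation}\label{row}
2\int_{\mathcal C}\kappa(\Gamma,\Gamma')\,d\Lambda(\Gamma')<s_\Gamma(1-s_\Gamma)\qquad\mbox{for every }\Gamma\in\mathcal C.
\end{equation}

Let us first see that \eqref{row} suffices. We have $\psi=\int_\R\chi_t\,dt$, where $\chi_t=1_{\{\psi>t\}}$ for $t>0$ and $\chi_t=-1_{\{\psi<t\}}$ for $t<0$. For $t\in\mathcal R$ the function $\chi_t$ is a.e. a sum of terms $\pm1_{D_\Gamma}$, one for each curve at level $t$. Expand the variance of $\psi$ with respect to $\m$. With $\xi=dt/d\Lambda$ and the inequality $2\xi\xi'\le\xi^2+\xi'^2$, we get
\begin{align*}
\frac1\rho\int_\O W(\psi-\langle\psi\rangle)^2dx&\le\iint_{\mathcal C\times\mathcal C}\kappa\,dt\,dt'\le\int_{\mathcal C}\xi^2\Big(\int_{\mathcal C}\kappa\,d\Lambda'\Big)d\Lambda\\
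&<\frac12\int_{\mathcal C}s_\Gamma(1-s_\Gamma)\,\xi\,dt=\frac1\rho\int_{\mathcal C}\Phi_\Gamma\,dt=\frac1\rho\int_\O|\n\psi|^2dx .
\end{align*}

\medskip

\textbf{Step 2: an elementary bound, and case $(a)$.}
Fix $\Gamma$ and write $s=s_\Gamma$. For $\Gamma'\ne\Gamma$, let $E_{\Gamma'}$ be the component of $\O\setminus\Gamma'$ which does not contain $\Gamma$, and let $y(\Gamma')=\m(E_{\Gamma'})$. Then
\begin{equation}\label{kappa}
\kappa(\Gamma,\Gamma')=\begin{cases}(1-s)\,y(\Gamma')&\mbox{if }\Gamma'\subset D_\Gamma,\\ s\,y(\Gamma')&\mbox{otherwise.}\end{cases}
\end{equation}
Let $\mathcal A\subset\mathcal C\setminus\{\Gamma\}$ be measurable. Suppose that all the sets $\Gamma'\cup E_{\Gamma'}$, $\Gamma'\in\mathcal A$, lie in one set of mass $Y$, and that $\m(\mathcal A)\le z\le Y$. Then
\begin{equation}\label{basic}
2\int_{\mathcal A}y\,d\m\le Y^2-(Y-z)^2 .
\end{equation}
To see this, let $0<r<Y$ and take a nonempty compact subset $\mathcal A'$ of $\mathcal A\cap\{y>r\}$. Let $\Gamma_0$ minimize the continuous function $y$ on $\mathcal A'$. A curve contained in $E_{\Gamma_0}$ has a strictly smaller value of $y$, so no curve of $\mathcal A'$ meets $E_{\Gamma_0}$. Thus $\m(\mathcal A')\le Y-r$. By inner regularity $\m(\mathcal A\cap\{y>r\})\le\min\{z,Y-r\}$, and integration in $r$ gives \eqref{basic}.

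In case $(a)$ we have $d\Lambda<d\m$ by \eqref{CS}. Applying \eqref{basic} on the two sides of $\Gamma$, we find that the left-hand side of \eqref{row} is less than $(1-s)s^2+s(1-s)^2=s(1-s)$. From now on we assume $(b)$.

\medskip

\textbf{Step 3: the curves which enclose $P$.}
The set $\mathcal S=\{\Gamma:P\subset D_\Gamma\}$ is a union of intervals of $\mathcal C$, and its domains are totally ordered by inclusion. The map $\Gamma\mapsto s_\Gamma$ identifies $(\mathcal S,\m)$ with an open set $\Sigma\subset(0,1)$ carrying Lebesgue measure. Let
$$
T(s)=\int_{\{\Gamma\in\mathcal S:\ s_\Gamma>s\}}\frac{dt}{\Phi_\Gamma},\qquad 0<s\le1 .
$$
Take a finite union $\mathcal I$ of compact intervals in this domain of integration, and let $T_{\mathcal I}=\int_{\mathcal I}\Phi_\Gamma^{-1}dt$. The function $\zeta=\int_{\mathcal I}1_{D_\Gamma}\Phi_\Gamma^{-1}dt$ is Lipschitz with compact support. By the co-area formula $\|\n\zeta\|_2^2=T_{\mathcal I}$. Moreover $\zeta=T_{\mathcal I}$ on the smallest of the domains $D_\Gamma$, $\Gamma\in\mathcal I$. That domain has mass greater than $s$, so its area is bounded below in terms of $s$. Let $\mathcal I$ exhaust the domain of integration. Poincar\'e's inequality shows that $T(s)<\infty$, and Lemma \ref{lem-depth} shows that
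\begin{equation}\label{Ttau}
\tau(D_\Gamma)\ge T(s_\Gamma)\qquad\mbox{for }\Gamma\in\mathcal S .
\end{equation}
Since $W>0$ a.e., the measure $dt$ is absolutely continuous with respect to $\m$. Hence $T$ is locally absolutely continuous.

Let $s_0=\inf\Sigma$, with $s_0=1$ if $\Sigma=\emptyset$. Define $A=0$ on $[0,s_0]$ and
$$
A(s)=e^{-\rho T(s)}\Big(g-\rho\int_0^{T(s)}\theta(\tau)e^{\rho\tau}d\tau\Big),\qquad s_0<s\le1 .
$$
Then $A$ is non-decreasing, and $0<A\le g$ on $(s_0,1]$. On $\Sigma$ let $w=\frac\rho2s(1-s)|T'|$, which is the density of $\Lambda$. On $[0,1]\setminus\Sigma$ let $w=1-A$.

Almost everywhere on $\Sigma$ we have $\frac12s(1-s)A'=(A+\theta(T))w$. We also have $(1-\theta(T))w\le1$ there, by \eqref{CS} and \eqref{Ttau}. Since $1-A-\theta\le(1-A)(1-\theta)$, it follows that, as measures on $(0,1)$,
$$
w\,ds\le(1-A)\,ds+\tfrac12s(1-s)\,dA .
$$
Consequently
$$
2sw\,ds\le d\big[s^2+s^2(1-s)A\big],\qquad 2(1-s)w\,ds\le-d\big[(1-s)^2(1-A)\big].
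$$
Integrating, we obtain for $0\le s\le 1$
\begin{equation}\label{inout}
\begin{split}
2\int_0^srw(r)\,dr&\le s^2+s^2(1-s)A(s),\\
2\int_s^1(1-r)w(r)\,dr&\le(1-s)^2(1-A(s)).
\end{split}
\end{equation}

\medskip

\textbf{Step 4: the remaining curves.}
Call \emph{gap} a component $J=[s_1,s_2]$ of $[0,1]\setminus\Sigma$ with $s_1<s_2$. To it corresponds the set
$$
R_J=\bigcap_{\Gamma\in\mathcal S,\ s_\Gamma\ge s_2}D_\Gamma\ \setminus\bigcup_{\Gamma\in\mathcal S,\ s_\Gamma\le s_1}D_\Gamma,\qquad\m(R_J)=s_2-s_1,
$$
where an empty intersection means $\O$. If $\Gamma'\notin\mathcal S$, then each $D_\Gamma$ with $\Gamma\in\mathcal S$ either contains $\ov{D_{\Gamma'}}$ or is disjoint from it. So $\ov{D_{\Gamma'}}\subset R_J$ for exactly one gap $J$. Let $\mathcal C_J$ be the set of curves which belong to $J$ in this way.

The function $A$ has a constant value $A_J$ on $J$. If $s_1>0$, then $0<A_J\le g$ and $R_J\cap P=\emptyset$, so that $d\Lambda\le(1-g)\,d\m$ on $\mathcal C_J$. If $s_1=0$, then $A_J=0$ and $d\Lambda<d\m$ on $\mathcal C_J$. In both cases
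\begin{equation}\label{gap}
d\Lambda\le(1-A_J)\,d\m\quad\mbox{on }\mathcal C_J .
\end{equation}
Suppose that the fixed curve $\Gamma$ of Step 2 is not in $\mathcal C_J$. Then $E_{\Gamma'}=D_{\Gamma'}\subset R_J$ for all $\Gamma'\in\mathcal C_J$, and \eqref{basic} gives
\begin{equation}\label{gap2}
\int_{\mathcal C_J}y\,d\Lambda\le\frac{1-A_J}2(s_2-s_1)^2\le\min\Big\{\int_Jrw\,dr,\ \int_J(1-r)w\,dr\Big\}.
\end{equation}

\medskip

\textbf{Step 5: proof of \eqref{row}.}
Let first $\Gamma\in\mathcal S$ and $s=s_\Gamma$. By \eqref{kappa}, \eqref{gap2} and \eqref{inout},
$$
2\int_{\mathcal C}\kappa\,d\Lambda\le2(1-s)\int_0^srw\,dr+2s\int_s^1(1-r)w\,dr\le s(1-s)-s(1-s)^3A(s).
$$
This proves \eqref{row}, because $A(s)>0$.

Now let $\Gamma\in\mathcal C_J$ with $J=[s_1,s_2]$, and write $s=s_\Gamma$, $A=A_J$. We estimate $2\int y\,d\Lambda$ over three families of curves.
\begin{itemize}
\item The curves inside $\Gamma$ belong to $\mathcal C_J$. By \eqref{gap} and \eqref{basic} they contribute at most $(1-A)s^2$.
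\item For the curves of $\mathcal C_J$ outside $\Gamma$ we use \eqref{basic} with $Y=1-s$ and $z=s_2-s_1-s$. They contribute at most $(1-A)\big[(1-s)^2-(s_1+1-s_2)^2\big]$.
\item All other curves lie outside $\Gamma$. By \eqref{gap2} and \eqref{inout} they contribute at most
$$
2\int_0^{s_1}rw\,dr+2\int_{s_2}^1(1-r)w\,dr\le s_1^2+s_1^2(1-s_1)A+(1-A)(1-s_2)^2 .
$$
\end{itemize}
Since $(s_1+1-s_2)^2\ge s_1^2+(1-s_2)^2$, formula \eqref{kappa} gives
$$
2\int_{\mathcal C}\kappa\,d\Lambda\le(1-A)\,s(1-s)+A\,s\,s_1^2(2-s_1).
$$
If $s_1>0$, then $A>0$ and $s_1^2(2-s_1)<s_1\le1-s$, so \eqref{row} holds. If $s_1=0$, the right-hand side equals $s(1-s)$. In this case \eqref{gap} is strict on $\mathcal C_J$, which contains all curves near $\Gamma$. So \eqref{row} holds again.
\end{proof}

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec-proof}

We begin with the estimates needed for the continuation argument. They take the place of boundary regularity.

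\begin{pro}\label{pro-est}
Assume that \eqref{H} holds for all Jordan domains, with $b$ as in \eqref{E}.
\begin{itemize}
\item[$(i)$] The operator $\mathcal K\xi=G_\O(h\xi)$ is compact from $L^2(h\,dx)$ to $C_0(\ov\O)$, and $H^1_0(\O)$ embeds compactly in $L^2(h\,dx)$.
\item[$(ii)$] Every solution of \eqref{eq} with $\rho\le B$ belongs to $C_0(\ov\O)$. There is $t_0>0$, depending only on $\beta$ and $b$, such that $0\le u\le\rho\big(t_0+\frac4{B-\rho}\big)$ if $\rho<B$.
\end{itemize}
\end{pro}

\begin{proof}
For $t>0$ the Jordan domain $\{G_x>t\}$ has depth at least $t$, by Lemma \ref{lem-depth} with $\zeta=\min\{G_x,t\}/t$. Also $\int_{\{G_x=t\}}|\n G_x|\,d\sigma=1$. Choose $t_0>0$ with $\theta(t_0)\le\frac12$, and set
$$
a_x(t)=\int_{\{G_x>t\}}h\,dy,\qquad m_x(t)=\int_{\{G_x>t\}}W\,dy .
$$
The co-area formula, the Cauchy-Schwarz inequality and Propositions \ref{huber} and \ref{bol} give
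\begin{equation}\label{decay}
-a_x'\ge\tfrac B4\,a_x,\qquad-m_x'\ge\tfrac14\,m_x(B-m_x)\qquad\mbox{for a.e. }t>t_0 .
\end{equation}
For fixed $t>0$, both $a_x(t)$ and $m_x(t)$ tend to $0$ as $x\to\p\O$, since $G_x\to0$ pointwise.

It follows that $\int_\O G_x^2h\,dy=\int_0^\infty2ta_x(t)\,dt$ is bounded and tends to $0$ as $x\to\p\O$. So the image under $\mathcal K$ of the unit ball of $L^2(h\,dx)$ is uniformly bounded and uniformly small near $\p\O$. It is locally equicontinuous, because $h\xi$ is locally bounded in some $L^q$ with $q>1$. This proves the first claim in $(i)$. The second follows from the first: on $L^2(h\,dx)$ one has $\mathcal K=\iota\iota^*$, where $\iota$ is the embedding.

A solution is the Green potential of $W$, so $u(x)=\int_0^\infty m_x(t)\,dt$. If $\rho<B$, the stated bound follows from \eqref{decay}. If only $\rho\le B$, we still have $m_x(t_0)\le B/2$ for $x$ near $\p\O$. Then $m_x(t)\le Be^{-B(t-t_0)/8}$, and $u(x)\to0$ as $x\to\p\O$ by dominated convergence.
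\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We first check, in each case, condition \eqref{H} and the hypothesis of Proposition \ref{pro-eig}. By Proposition \ref{bol},
\begin{equation}\label{Qbound}
Q(D)\ge\frac{8\pi(1-c)-M}{\rho-M}\ge\frac{8\pi(1-c)}\rho\qquad\mbox{if }\gamma(D)\le c\mbox{ and }\rho\le8\pi(1-c).
\end{equation}
In the variable $r=e^{2\pi\tau}$ we have $\mathcal E(b)=4\int_1^\infty b\cdot(3r^3-2r)\,dr$. We shall use that, for $d>0$,
\begin{equation}\label{int}
\int_1^\infty e^{-rd}(3r^3-2r)\,dr=e^{-d}\Big(\frac1d+\frac7{d^2}+\frac{18}{d^3}+\frac{18}{d^4}\Big)\le\frac{\Theta(d)}{16}.
\end{equation}
Suppose that \eqref{H} holds for all Jordan domains, that $\rho\le B$ and that $\mathcal E(b)<g$. Then Proposition \ref{bol} and \eqref{thetaE} give the two requirements on $\theta$ in Proposition \ref{pro-eig} $(b)$. Only the domains which do not contain $P$ then remain to be examined.

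\medskip

\textbf{The setting of Theorem \ref{thm2} $(i)$.} Let $\rho<B$, $P=\{p_1,p_2\}$ and $g=\beta$. By \eqref{two} in the domain $D$, and by \eqref{depth}, condition \eqref{H} holds with $b=\beta\sech(3r)\le2\beta e^{-3r}$. The identity in \eqref{int} with $d=3$ gives $\mathcal E(b)\le16e^{-3}\beta<g$. If $D$ misses $P$, then $\gamma(D)=0$ and $Q(D)\ge(1-g)^{-1}$ by \eqref{Qbound}. If $D$ contains exactly one point of $P$, then $\gamma(D)\le\beta$ and $Q(D)\ge B/\rho>1$. So $(b)$ holds.

\medskip

\textbf{The setting of Theorem \ref{thm2} $(ii)$.} Let $\rho\le B$, $P=\{p\}$ and $g=\beta-\gamma'$. Note that \eqref{sep} forces $\nu'(\{p\})=0$. If $p\notin D$, then $\gamma(D)\le\gamma'$ by Lemma \ref{lem-gamma}, and so
$$
Q(D)\ge\frac{1-\gamma'}{1-\beta}\ge\frac1{1-g}.
$$
If $p\in D$, the operator which defines $\gamma(D)$ has on $\mathbb C\oplus L^2(D,\nu')$ the block form
$$
\begin{pmatrix}\beta&v^*\\ v&K'\end{pmatrix},\qquad\|K'\|\le\gamma',\qquad\|v\|^2=\beta\int_D\sech^2\frac{d_D(p,y)}2\,d\nu'(y).
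$$
For $(z,\xi)$ in this space, $2|z|\|v\|\|\xi\|\le g^{-1}\|v\|^2|z|^2+g\|\xi\|^2$. Hence $\gamma(D)\le\beta+\|v\|^2/g$. By \eqref{depth}, condition \eqref{H} holds with
$$
b=\frac\beta g\int_\O\sech^2\frac{r\,d_\O(p,y)}2\,d\nu'(y),
$$
which is finite by \eqref{HS}. Using $\sech^2(x/2)\le4e^{-x}$, \eqref{int} and \eqref{sep}, we get
$$
\mathcal E(b)\le\frac\beta g\int_\O\Theta(d_\O(p,y))\,d\nu'(y)<g .
$$
So $(b)$ holds.

\medskip

\textbf{The setting of Theorem \ref{thm1}.} By Lemma \ref{lem-gamma}, condition \eqref{H} holds with $\beta=\gamma$ and $b=0$. If $\rho<B$, then $(a)$ holds by \eqref{Qbound}. Let $\rho=B$ and $\gamma>0$. If $\nu$ is concentrated at one point, we are in the previous setting with $\nu'=0$. Otherwise all atoms have mass less than $\gamma$, by Lemma \ref{lem-gamma}. Then $(a)$ follows from the strict inequality in Proposition \ref{bol}.

\medskip

\textbf{Non-degeneracy.} Let $u$ be a solution with $\rho$ in the stated range. By Proposition \ref{pro-est}, $W$ is comparable to $h$ and the infimum in \eqref{sigma} is attained by some $\psi\in H^1_0(\O)$. This function solves
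$$
-\D\psi=(1+\sigma_1(u))\,W(\psi-\langle\psi\rangle).
$$
So $\psi\in C_0(\ov\O)$ by Proposition \ref{pro-est} $(i)$, and $|\D\psi|\le Ch$. Proposition \ref{pro-eig} gives $\sigma_1(u)>0$.

\medskip

\textbf{Existence and uniqueness.} For $0\le\rho\le B$, the solutions are the zeros of the smooth map
\begin{equation}\label{Fmap}
\mathcal F(\rho,u)=u-\rho\,\frac{G_\O(he^u)}{\int_\O he^u\,dx},\qquad u\in C_0(\ov\O).
\end{equation}
At a zero with $\rho$ in the stated range, $\p_u\mathcal F$ is an injective compact perturbation of the identity, hence invertible. So the projection $(\rho,u)\mapsto\rho$, from the zeros with $0\le\rho<B$ to $[0,B)$, is a local homeomorphism. By Proposition \ref{pro-est} it is proper. The number of solutions is therefore constant on $[0,B)$, and it equals $1$ at $\rho=0$. When $\rho=B$ is allowed, two solutions at $\rho=B$ would continue to two solutions for slightly smaller $\rho$, which is impossible.
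\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $n=2$, $d\ge6$ is Theorem \ref{thm2} $(i)$. Assume \eqref{logsep}. Let $\epsilon=\beta_1-\beta_2$ and $\nu'=\sum_{j=2}^n\beta_j\delta_{p_j}$. Then $d\ge4$ and $\alpha e^{-d/2}\le e^{-2}\epsilon$. Bounding the off-diagonal part of the Gram matrix by its Hilbert-Schmidt norm, we get
$$
\gamma'\le\beta_2+\alpha\sech(d/2)\le\beta_2+2e^{-2}\epsilon .
$$
So $\gamma'<\beta_1$ and $(\beta_1-\gamma')^2>\epsilon^2/2$. Since $\Theta(t)\le22e^{-t}$ for $t\ge4$, the left-hand side of \eqref{sep} is at most $22\alpha^2e^{-d}\le22e^{-4}\epsilon^2<\epsilon^2/2$. Theorem \ref{thm2} $(ii)$ applies.
\end{proof}

\section{The proof of Theorem \ref{thm3}}\label{sec-ex}

Let
$$
I_h(u)=\frac12\int|\n u|^2dx-\rho\log\int he^u\,dx .
$$
For the weights \eqref{model} and $\rho<8\pi(1-\beta_1)$, this functional is coercive on $H^1_0$ and attains its minimum at a solution \cite{Troy,AS}. Note also that, for $q>1$, the map \eqref{Fmap} depends smoothly on $h\in L^q(\O)$. So a solution with $\sigma_1>0$ persists, and depends smoothly on the data, under small changes of $(\rho,h)$ in $\R\times L^q(\O)$.

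It is known that uniqueness can fail beyond the critical value of a single negative source, see \cite{BYZ2}. For part $(i)$ we imitate such a source by a cluster.

\begin{proof}[Proof of $(i)$]
Place the sources $p_{n+1},\dots,p_N$ arbitrarily, and let $h_0=\exp(-4\pi\sum_{j>n}\alpha_jG_{p_j})\le1$. Fix $1<q<q'<1/\alpha$. Since $\rho<8\pi$, Theorem \ref{thm1} with $\nu=0$ gives a non-degenerate solution for the weight $h_0$. Hence there are an open neighborhood $\mathcal U$ of $h_0$ in $L^q(\O)$ and a constant $C_0$ such that each weight $h\in\mathcal U$ has a solution $u_h$ with $I_h(u_h)\ge-C_0$.

We have $e^{2\pi G_p(x)}\le\operatorname{diam}(\O)/|x-p|$. By H\"older's inequality, the weights $h_0\exp(4\pi\sum_{j\le n}\beta_jG_{p_j})$ are bounded in $L^{q'}(\O)$, uniformly in $p_1,\dots,p_n$, distinct or not. For these weights a.e. convergence therefore implies convergence in $L^q$. In particular $h_p=h_0e^{4\pi\alpha G_p}\to h_0$ in $L^q$ as $p\to\p\O$. Fix $p\notin\{p_{n+1},\dots,p_N\}$ with $h_p\in\mathcal U$.

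For $v_t=\rho\min\{G_p,t\}$ and large $t$ we have $\int|\n v_t|^2=\rho^2t$ and $\int h_pe^{v_t}\ge c\,e^{(\rho-4\pi(1-\alpha))t}$. Thus
$$
I_{h_p}(v_t)\le\frac{\rho t}2\big(8\pi(1-\alpha)-\rho\big)+C\to-\infty\qquad\mbox{as }t\to\infty .
$$
Fix $t$ with $I_{h_p}(v_t)<-C_0$. If $p_1,\dots,p_n$ are distinct and close enough to $p$, the weight \eqref{model} lies in $\mathcal U$ and satisfies $I_h(v_t)<-C_0$. A minimizer of $I_h$ is then a solution different from $u_h$.
\end{proof}

For part $(ii)$ we join two disks by a thin channel, a device used for the equation without sources in \cite{CCL,BCN}.

\begin{proof}[Proof of $(ii)$]
Write $\beta=\beta_1$, $B=8\pi(1-\beta)$ and $\rho=B-\e^2$.

\medskip

\textbf{Step 1: two disjoint disks.}
Let $\O_1=\DD$, with sources at $p_1=0$ and $p_3\neq0$. Let $\O_2$ be a disk with radius $R$ and center $p_2$, whose closure is disjoint from $\ov\O_1$. Set
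$$
h=|x|^{-2\beta}e^{4\pi\e G_\DD(p_3,\cdot)}\ \mbox{ in }\O_1,\qquad h=(|x-p_2|/R)^{-2\beta_2}\ \mbox{ in }\O_2 .
$$
For $0\le m\le\rho$ define the continuous functions
$$
E_i(m)=m\log m+\min_{u\in H^1_0(\O_i)}\Big\{\frac12\int_{\O_i}|\n u|^2dx-m\log\int_{\O_i}he^udx\Big\},
$$
and let $F_R(m)=E_1(m)+E_2(\rho-m)$. For $Z_1,Z_2>0$ we have
$$
\rho\log\frac\rho{Z_1+Z_2}=\min_{0\le m\le\rho}\Big\{m\log\frac m{Z_1}+(\rho-m)\log\frac{\rho-m}{Z_2}\Big\},
$$
and the minimum is attained only at $m=\rho Z_1/(Z_1+Z_2)$. Therefore the minimum points of $F_R$ are exactly the values of
$$
m(u)=\rho\int_{\O_1}he^udx\Big/\int_{\O_1\cup\O_2} he^udx
$$
at the minimizers $u$ of $I_h$ on $H^1_0(\O_1\cup\O_2)$.

Let $E$ be defined like $E_1$, but for the weight $|x|^{-2\beta}$. For $m<B$ its minimizer is the unique solution
$$
u_m(x)=-2\log\Big(1-\frac mB\big(1-|x|^{2(1-\beta)}\big)\Big),\qquad\int_\DD|x|^{-2\beta}e^{u_m}dx=\frac{\pi B}{(1-\beta)(B-m)} .
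$$
So $E'(m)=\log(m(B-m))+{\rm const}$, and $E(m)+E(B-m)$ is constant.

Let $m\in\{B/4,B/2,3B/4\}$. For small $\e$, Theorem \ref{thm1} shows that the minimizers for $E_1(m)$ and, after rescaling, for $E_2(\rho-m)$ are the continuations of $u_m$ and $u_{B-m}$. For a fixed $q>1$ close to $1$ we have in $L^q(\DD)$, uniformly in $p_3$,
$$
h=|x|^{-2\beta}\big(1+4\pi\e G_\DD(p_3,\cdot)\big)+O(\e^2),\qquad|x|^{-2\beta_2}=|x|^{-2\beta}+O(\e^2).
$$
Expanding the critical values and using Green's representation of $u_m(p_3)$, we obtain
\begin{align*}
E_1(m)&=E(m)-4\pi\e\,u_m(p_3)+O(\e^2),\\
E_2(\rho-m)&=E(B-m)-2(\rho-m)\log R+O(\e^2).
\end{align*}
The constants depend only on $\beta$. Put $\ell=1-|p_3|^{2(1-\beta)}$. Then
$$
(u_{B/4}+u_{3B/4}-2u_{B/2})(p_3)=-2\log\Big(1-\frac{\ell^2}{16(1-\ell/2)^2}\Big)\ge\frac{\ell^2}8 .
$$
Hence, for every $R$,
$$
F_R(B/4)+F_R(3B/4)-2F_R(B/2)\le-\frac\pi2\e\ell^2+C_1\e^2 .
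$$
Choose $p_3$ so that $\ell^2=C_1\e$. Then $d_\DD(0,p_3)=\frac12\log\frac1\e+O(1)$, and $B/2$ is never a minimum point of $F_R$.

Up to a constant, $F_R(m)=F_1(m)+2m\log R$. Consider the set of radii $R$ for which $F_R$ has a minimum point in $[0,B/2]$, and the set for which it has one in $[B/2,\rho]$. Both are closed and nonempty, and they cover $(0,\infty)$. So they intersect, and we fix $R$ in the intersection. Then $I_h$ has minimizers $u^\pm$ with $\pm(m(u^\pm)-B/2)>0$, and it has no minimizer with $m(u)=B/2$.

\medskip

\textbf{Step 2: joining the disks.}
Let $X$ be the union of $\ov\O_1$, $\ov\O_2$ and the shortest segment between them. Let $\O^k\supset X$ be smooth bounded simply-connected domains decreasing to $X$. Let $h^k$ be the weight \eqref{model} of $\O^k$, extended by zero, and let $I^k$ and $m^k$ be the corresponding functionals.

By Carath\'eodory's kernel theorem, the Green function of $\O^k$ with pole $p_j$ decreases a.e. to that of the disk containing $p_j$, extended by zero. So $h^k\to h$ in $L^q$ for some $q>1$. Also $d_{\O^k}(p_1,p_3)\to d_\DD(0,p_3)$, while the other two distances tend to infinity.

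Let $C_2$ be larger than the supremum of $\|\n u\|_2$ over the minimizers of $I_h$. Let $u_k^\pm$ minimize $I^k$ on the weakly compact set
$$
\big\{u\in H^1_0(\O^k):\ \|\n u\|_2\le C_2,\ \pm(m^k(u)-B/2)\ge0\big\}.
$$
For large $k$ this set contains $u^\pm$, so $\limsup_kI^k(u_k^\pm)\le\min I_h$. A weak limit of $u_k^\pm$ vanishes a.e. outside the two disks, and so belongs to $H^1_0(\O_1\cup\O_2)$. The exponential integrals pass to the limit by the Moser-Trudinger inequality. Hence every weak limit minimizes $I_h$, and the convergence is strong.

It follows that for large $k$ neither constraint is active. Thus $u_k^+$ and $u_k^-$ solve \eqref{eq}-\eqref{model} in $\O^k$. They are distinct, since $m^k(u_k^-)<B/2<m^k(u_k^+)$.
\end{proof}

\begin{rem}\label{rem-end}
The case $\gamma=0$, $\rho=8\pi$ must be excluded from Theorem \ref{thm1}. Let $F$ be a rational function of degree two which maps $\DD$ conformally onto the Riemann sphere minus an arc of the unit circle. For $t>0$ let
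$$
W_t=\frac{8t^2|F'|^2}{(1+t^2|F|^2)^2},\qquad u_t=G_\DD W_t,\qquad h=W_1e^{-u_1}.
$$
Then $-\D\log W_t=W_t$ in $\DD$ and $\int_\DD W_t\,dx=8\pi$. So $h$ is bounded and $\log h$ is harmonic in $\DD$. The function $\log(W_t/W_1)$ is smooth on $\ov\DD$ and constant on $\p\DD$. Hence it differs from $u_t-u_1$ by a constant, and all the $u_t$ solve \eqref{eq} with the same weight $h$ and $\rho=8\pi$. This does not contradict \cite{CCL,BJL}, because $h$ vanishes at two boundary points.
\end{rem}

\end{document}
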